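\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\newcommand{\TMM}{\mathsf{TMM}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\DV}{\mathrm{DV}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\apart}{\mathrel{\#}}

\title{The Independence of the Metamath Axioms\\ for First-order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-order logic has a finite axiomatization if proofs are allowed to
operate on schemes instead of formulas. Such an axiomatization, due to
Megill, underlies the main library of the Metamath proof checker.
Whether its axioms are independent has been an open question. The
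difficulty is that several of them add nothing at the level of formulas:
each of their instances follows from the other axioms.

We prove that the fifteen logical axioms and rules of the Metamath
library are independent. We prove the same for the closely related
Tarski--Monk--Megill system, confirming a conjecture of Jubin. The
central cases are the commutation of quantifiers and two axioms that
relate quantifiers to equality. For these we show that no collection of
valid schemes of certain simpler shapes can replace them, and that they
remain independent over the axioms of set theory, provided that these are
consistent. The proofs use models in which finitely many variables
interfere with one another while all fresh variables behave in the usual
way.
\end{abstract}

\section{Introduction}

This paper concerns formal systems whose theorems are schemes. A textbook
presents first-order logic through axiom schemes, but its proofs consist
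of instances of those schemes. Megill \cite{megill95}, building on Tarski
\cite{tarski65}, Kalish and Montague \cite{km65}, and Monk \cite{monk65},
showed that one can work with the schemes themselves. Finitely many
axioms suffice, substitution is plain replacement, and the only side
condition is that two expressions share no variable. A version of this
calculus, which we call $\MM$, is the logical basis of the Metamath
library \texttt{set.mm} \cite{metamath19}. Jubin \cite{jubin22} formulated
a more modular version, the Tarski--Monk--Megill system $\TMM$, and
conjectured that its schemes are independent. He established many cases,
but left open those of the schemes called \ax{ALLcomm}, \ax{ALLeq}, and
\ax{genEq}. We settle the question for both systems.

\subsection{An Illustration of the Problem}

Consider the scheme
\[
\forall x\forall y\,\varphi\to\forall y\forall x\,\varphi,
\]
which is \ax{ALLcomm} in $\TMM$ and \ax{ax-11} in $\MM$. Every first-order
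formula of this form follows from instances of the other axioms
\cite{tarski65}. Hence no interpretation of first-order formulas can show
that the scheme is needed. Moreover, a proof may use any number of fresh
variables. One might therefore hope to derive the scheme by renaming $x$
and $y$ to fresh variables, about which more is known.

To see why this fails, let $x$ and $y$ range over $\{0,1\}$ and attach a
hidden bit to each assignment. Changing $x$ flips the bit if $y$ currently
has the value $1$. No other change affects the bit. Each quantifier taken
alone behaves as usual, and so does each quantifier taken together with
fresh ones. Now let $\varphi$ say that the bit is $0$, and start with $x$,
$y$, and the bit all equal to $0$. Changing $x$ and then $y$ leaves the
bit alone, whereas changing $y$ and then $x$ can flip it. The scheme is
therefore false.

\subsection{The Contributions of this Paper}

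We turn this example into a general construction and obtain the following
results.
\begin{enumerate}
\item No scheme of $\TMM$ is provable from the others, and no scheme of
$\MM$ is provable from the others (Theorem~\ref{thm:main}).

\item The three central cases reflect constraints on every complete
system whose rules are modus ponens and generalization. For example, some
axiom must place a formula metavariable under quantifiers on two
different variable metavariables (Corollary~\ref{cor:shape}). There is
also an infinite strictly descending chain of weakenings of the
commutation axiom (Theorem~\ref{thm:chain}).

\item The axioms \ax{ax-11}, \ax{ax-12}, and \ax{ax-13} cannot be replaced
by their restrictions to distinct variables. If ZFC is consistent, this
remains so when its axioms are added (Corollary~\ref{cor:zfc}).
\end{enumerate}

\subsection{Overview of the Paper}

Section~\ref{sec:logic} describes the two systems.
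Section~\ref{sec:semantics} develops the semantics, and
Section~\ref{sec:applications} applies it to the three central cases.
Section~\ref{sec:remaining} treats the other schemes and concludes with
the main theorem. Most of the cases in that section are already known for
$\TMM$; we include proofs so as to cover both systems in full.
Section~\ref{sec:related} discusses earlier work, and
Section~\ref{sec:conclusion} lists some further questions.

\section{A Logic for Reasoning with Schemes}
\label{sec:logic}

In this section we recall the notions of scheme and proof, following
\cite{jubin22}. We then present the two systems and name the shapes of
schemes that appear in our results.

\subsection{The Syntax of Schemes and Proofs}

There are two countably infinite sets of \emph{metavariables}. The set $V$
of \emph{variable metavariables} has distinct members $x,y,z$, and the
letters $u,v$ range over it. The \emph{formula metavariables} include
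distinct members $\varphi,\psi,\chi,\theta,\tau$, and the letters
$\alpha,\beta$ range over them. \emph{Metaformulas} are given by the
grammar
\[
A ::= \alpha \mid u\equiv v \mid u\in v \mid \neg A \mid A\to A
      \mid \forall u\,A .
\]
We call $u\equiv v$ and $u\in v$ \emph{atoms}. A metavariable
\emph{occurs} in an expression if it appears anywhere in it, including
directly after a quantifier. A \emph{substitution} $\sigma$ maps variable
metavariables to variable metavariables and formula metavariables to
metaformulas. It acts by simultaneous replacement, without renaming, and
the result is written $A\sigma$.

A \emph{scheme} consists of finitely many hypotheses and a conclusion,
all of them metaformulas, together with a set of \emph{DV pairs}. These
are unordered pairs of distinct metavariables occurring in the scheme. We
use the same letter for a scheme without hypotheses and for its
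conclusion.

\begin{definition}\label{def:proof}
A \emph{proof} of a scheme $\Phi$ from a set $S$ of schemes is a finite
sequence of metaformulas ending with the conclusion of $\Phi$. Each line
is a hypothesis of $\Phi$, or is the image of the conclusion of some
$\Psi\in S$ under a substitution $\sigma$ such that
\begin{enumerate}
\item the images of the hypotheses of $\Psi$ are earlier lines, and
\item if $\{m,n\}$ is a DV pair of $\Psi$, $m'$ occurs in $\sigma(m)$, and
$n'$ occurs in $\sigma(n)$, then $m'\neq n'$, and either $\{m',n'\}$ is a
DV pair of $\Phi$ or at least one of $m',n'$ does not occur in $\Phi$.
\end{enumerate}
A scheme $\Phi\in S$ is \emph{independent in $S$} if it has no proof from
$S\setminus\{\Phi\}$.
\end{definition}

Thus a proof may introduce new metavariables, and these are automatically
disjoint from all others.

An \emph{object instance} of a scheme without hypotheses is obtained by
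replacing its variable metavariables with first-order variables and its
formula metavariables with first-order formulas over $\equiv$ and $\in$.
The members of a DV pair must be replaced by expressions that have no
variable, free or bound, in common. Let $\fA=(D,\in^\fA)$ be a
structure, with $\equiv$ read as equality. The scheme is \emph{true in
$\fA$} if all its object instances are true in $\fA$ under all
assignments. It is \emph{valid} if it is true in every structure.

\subsection{The Two Systems}

\begin{figure}[t]
\centering\small
\begin{tabular}{lll}
\multicolumn{3}{l}{\emph{Schemes of both systems}}\\[2pt]
\ax{mp} & from $\varphi$ and $\varphi\to\psi$ infer $\psi$ & \\
\ax{gen} & from $\varphi$ infer $\forall x\,\varphi$ & \\
\ax{ALLdistr}, \ax{ax-4} &
 $\forall x(\varphi\to\psi)\to(\forall x\,\varphi\to\forall x\,\psi)$ & \\
\ax{vacGen}, \ax{ax-5} & $\varphi\to\forall x\,\varphi$ & $\DV(x,\varphi)$\\
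\ax{ax-8} & $x\equiv y\to(x\in z\to y\in z)$ & \\
\ax{ax-9} & $x\equiv y\to(z\in x\to z\in y)$ & \\
\ax{modal5}, \ax{ax-10} &
 $\neg\forall x\,\varphi\to\forall x\neg\forall x\,\varphi$ & \\
\ax{ALLcomm}, \ax{ax-11} &
 $\forall x\forall y\,\varphi\to\forall y\forall x\,\varphi$ & \\[6pt]
\multicolumn{3}{l}{\emph{Further schemes of $\TMM$}}\\[2pt]
\ax{minimp} &
 $\varphi\to((\psi\to\chi)\to(((\theta\to\psi)\to(\chi\to\tau))
 \to(\psi\to\tau)))$ & \\
\ax{peirce} & $((\varphi\to\psi)\to\varphi)\to\varphi$ & \\
\ax{contrap} & $(\varphi\to\neg\psi)\to(\psi\to\neg\varphi)$ & \\
\ax{notelim} & $\neg\varphi\to(\varphi\to\psi)$ & \\
\ax{spec} & $\forall x\,\varphi\to\varphi$ & \\
\ax{EQrefl} & $x\equiv x$ & \\
\ax{EQsymm} & $x\equiv y\to y\equiv x$ & \\
\ax{EQtrans} & $x\equiv y\to(y\equiv z\to x\equiv z)$ & \\
\ax{denot} & $x\equiv x\to\neg\forall y\,\neg\,y\equiv x$ & $\DV(x,y)$\\
\ax{subst} &
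 $\forall x(x\equiv y\to(\varphi\to\forall x(x\equiv y\to\varphi)))$ &
 $\DV(x,y)$, $\DV(y,\varphi)$\\
\ax{ALLeq} &
 $\forall x\,x\equiv y\to(\forall x\,\varphi\to\forall y\,\varphi)$ & \\
\ax{genEq} &
 $\neg\forall x\,x\equiv y\to(\neg\forall x\,x\equiv z\to
 (y\equiv z\to\forall x\,y\equiv z))$ & \\[6pt]
\multicolumn{3}{l}{\emph{Further schemes of $\MM$}}\\[2pt]
\ax{ax-1} & $\varphi\to(\psi\to\varphi)$ & \\
\ax{ax-2} &
 $(\varphi\to(\psi\to\chi))\to((\varphi\to\psi)\to(\varphi\to\chi))$ & \\
\ax{ax-3} & $(\neg\varphi\to\neg\psi)\to(\psi\to\varphi)$ & \\
\ax{ax-6} & $\neg\forall x\,\neg\,x\equiv y$ & \\
\ax{ax-7} & $x\equiv y\to(x\equiv z\to y\equiv z)$ & \\
\ax{ax-12} &
 $x\equiv y\to(\forall y\,\varphi\to\forall x(x\equiv y\to\varphi))$ & \\
\ax{ax-13} & $\neg\,x\equiv y\to(y\equiv z\to\forall x\,y\equiv z)$ &
\end{tabular}
\caption{The systems $\TMM$ and $\MM$}
\label{fig:axioms}
\end{figure}

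The systems are shown in Figure~\ref{fig:axioms}. Their members other than
the rules \ax{mp} and \ax{gen} are called \emph{axioms}, and all of these
are valid. We take $\TMM$ over the language of set theory, so it includes
\ax{ax-8} and \ax{ax-9}. Independence in the version without $\in$ follows
at once.

\begin{definition}
A scheme without hypotheses is
\begin{itemize}
\item \emph{separated} if any two distinct variable metavariables in it
form a DV pair;
\item \emph{flat} if no occurrence of a formula metavariable lies in the
scope of quantifiers on two different variable metavariables;
\item \emph{pure} if it contains no atom;
\item \emph{concrete} if it contains no formula metavariable.
\end{itemize}
\end{definition}

For example, every axiom in Figure~\ref{fig:axioms} other than
\ax{ALLcomm} is flat.

\section{A Semantics for Proofs with Fresh Metavariables}
\label{sec:semantics}

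We now interpret metaformulas directly, reading each quantifier as a
modality. We first isolate the substitutions that a proof can use. We then
build models in which all unusual behavior is confined to finitely many
metavariables. Finally, we show how to transfer truth from an ordinary
structure to such a model.

\subsection{Models and Admissible Substitutions}

Fix a finite set $X$ of metavariables. Its members are called
\emph{central}, and all other metavariables are called \emph{fresh}. For
expressions $E$ and $F$, write $E\apart F$ if they have no metavariable in
common and at most one of them contains a central metavariable. A
substitution $\sigma$ is \emph{admissible} for a scheme if
$\sigma(m)\apart\sigma(n)$ for each of its DV pairs $\{m,n\}$.

\begin{definition}
A \emph{model} consists of a nonempty set $W$ of worlds, a binary relation
$R_u$ on $W$ for each $u\in V$, and a truth value at each world for each
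atom and each formula metavariable. The connectives are classical, and
$w\models\forall u\,A$ if $w'\models A$ whenever $w\,R_u\,w'$. A scheme
$\Psi$ without hypotheses \emph{holds} in the model if $\Psi\sigma$ is true
at every world for every $\sigma$ that is admissible for $\Psi$.
\end{definition}

\begin{lemma}\label{lem:sound}
Suppose that every member of $X$ occurs in $\Phi$ and that no DV pair of
$\Phi$ is contained in $X$. Then every substitution used in a proof of
$\Phi$ is admissible. If, moreover, $\Phi$ has no hypotheses and is false
at some world of a model, then it is not provable from \ax{mp}, \ax{gen},
and the schemes that hold in that model.
\end{lemma}
\begin{proof}
Take $m'$ and $n'$ as in Definition~\ref{def:proof}. They are distinct, and
each of the two alternatives in that definition implies that they are not
both central. This proves the first claim. The rules \ax{mp} and \ax{gen}
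preserve truth at all worlds, so the second claim follows by induction on
the length of a proof.
\end{proof}

\subsection{Building a Model from a Core}

Fix a structure $\fA$ with domain $D$.

\begin{definition}
A \emph{core} for $X$ consists of a nonempty set $K$, a binary relation
$\rho_u$ on $K$ and a function $\lambda_u:K\to D$ for each $u\in X\cap V$,
and a set $Z_\alpha\subseteq K$ for each central formula metavariable
$\alpha$.

The \emph{model of the core} has as worlds the pairs $w=(k,r)$ with
$k\in K$ and $r:V\setminus X\to D$. For central $u$, the relation $R_u$
changes $k$ according to $\rho_u$ and keeps $r$, and we put
$\val_w(u)=\lambda_u(k)$. For fresh $u$, the relation $R_u$ gives $r(u)$ an
arbitrary value and keeps everything else, and we put $\val_w(u)=r(u)$. An
atom is true at $w$ if it is true in $\fA$ under $\val_w$. A central
$\alpha$ is true at $w$ if $k\in Z_\alpha$, and a fresh $\alpha$ is false
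everywhere.
\end{definition}

\begin{lemma}\label{lem:dep}
In the model of a core, the following statements hold.
\begin{enumerate}
\item If $u$ is fresh and does not occur in $A$, then the truth of $A$ at
$(k,r)$ does not depend on $r(u)$.
\item If $A$ contains no central metavariable, then its truth at $(k,r)$
does not depend on $k$.
\item If $u\neq v$ and one of them is fresh, then $R_u$ and $R_v$ commute.
\end{enumerate}
In particular, \ax{vacGen} holds.
\end{lemma}
\begin{proof}
The first two claims are proved by induction on $A$. In each case the
atoms and formula metavariables of $A$ do not consult the component in
question, and the relations for the quantifiers of $A$ neither consult nor
change it. In the third claim the two relations act on different
components. Finally, if $u\apart A$, then the first claim applies when $u$
is fresh and the second when $u$ is central. Either way the truth of $A$
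is constant along $R_u$.
\end{proof}

A core is \emph{regular} if each $\rho_u$ is an equivalence relation and
$\lambda_u$ maps each $\rho_u$-class bijectively onto $D$. It is
\emph{rectangular} if $K=D^{X\cap V}$ and $\rho_u$ relates the tuples that
agree outside $u$. It is \emph{definable} if $K$ is a subset of a finite
power of $D$ and all the data of the core are first-order definable in
$\fA$. Definability always allows parameters, so every relation is
definable when $D$ is finite.

For a definable core, induction on $A$ shows that $(k,r)\models A$ is a
definable condition on $k$ and on the values under $r$ of the fresh
variable metavariables of $A$.

\subsection{Transferring Truth from an Ordinary Structure}
\label{sec:transfer}

Suppose that we are given a definable core, a scheme $\Psi$ that is true
in $\fA$, an admissible substitution $\sigma$, and a world $w=(k,r)$. We
look for conditions under which $w\models\Psi\sigma$.

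We may always assume that $\sigma$ fixes the variable metavariables. To
arrange this, apply the variable part of $\sigma$ to $\Psi$ and to its DV
pairs. Every object instance of the resulting scheme is an object instance
of $\Psi$, so it is true in $\fA$, and the formula part of $\sigma$ is
admissible for it. This step preserves being separated, flat, pure,
concrete, or quantifier-free. It introduces no occurrence of $\in$ and
does not increase the number of variable metavariables.

Let $U$ be the set of variable metavariables of $\Psi$. A \emph{chart at
$w$} is a map $c:D^U\to W$ that has $w$ in its image and has the form
\[
c(t)=\bigl(\kappa(t|_{U\cap X}),\; r[t|_{U\setminus X}]\bigr).
\]
Here $\kappa:D^{U\cap X}\to K$ is definable, and the second component is
$r$ overwritten by $t$ on $U\setminus X$. The next lemma shows that the
metaformulas $\sigma(\alpha)$, seen through a chart, can be replaced by
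first-order formulas that respect the DV pairs.

\begin{lemma}\label{lem:instance}
Let $c$ be a chart, and regard the members of $U$ as distinct first-order
variables. There is an object instance of $\Psi$ that keeps each $u\in U$
and replaces each $\alpha$ by a formula $\alpha^*$, together with fixed
values for the variables outside $U$, such that for all $t\in D^U$
\[
\fA\models\alpha^*[t]\quad\text{if and only if}\quad
c(t)\models\sigma(\alpha).
\]
\end{lemma}
\begin{proof}
The set $Q_\alpha=\{t\mid c(t)\models\sigma(\alpha)\}$ is definable. Let
$N_\alpha$ consist of those $u\in U$ for which $u\apart\sigma(\alpha)$
fails. Thus a fresh $u\in U$ lies in $N_\alpha$ exactly when it occurs in
$\sigma(\alpha)$, and a central $u\in U$ lies in $N_\alpha$ exactly when
$\sigma(\alpha)$ contains some central metavariable.

Changing $t(u)$ changes only $r(u)$ if $u$ is fresh, and only the core
component if $u$ is central. By Lemma~\ref{lem:dep}, membership in
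$Q_\alpha$ therefore depends only on the coordinates in $N_\alpha$. Choose
a formula $\alpha^*$ defining $Q_\alpha$ in which the only members of $U$
that occur belong to $N_\alpha$. For its bound variables and parameters,
use variables outside $U$, taking different ones for different $\alpha$.

It remains to check the DV pairs. A pair $\{u,v\}$ is respected because
$u$ and $v$ are distinct. For a pair $\{u,\alpha\}$, admissibility gives
$u\notin N_\alpha$. For a pair $\{\alpha,\beta\}$, it gives
$\sigma(\alpha)\apart\sigma(\beta)$, and hence
$N_\alpha\cap N_\beta=\emptyset$.
\end{proof}

For a subformula $B$ of $\Psi$, we write $t\Vdash B$ if the corresponding
subformula of this object instance is true in $\fA$ under $t$. Since $\Psi$
is true in $\fA$, we have $t\Vdash\Psi$ for every $t$.

\begin{lemma}\label{lem:transfer}
Suppose that a chart $c$ at $w$ satisfies the following for all
$t\in D^U$.
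\begin{enumerate}
\item[(i)] For each $u\in U$, the $R_u$-successors of $c(t)$ are exactly
the worlds $c(t[u\mapsto d])$ with $d\in D$.
\item[(ii)] An atom of $\Psi$ is true at $c(t)$ if and only if it is true
in $\fA$ under $t$.
\end{enumerate}
Then $w\models\Psi\sigma$.
\end{lemma}
\begin{proof}
By induction on the subformula $B$, we have $t\Vdash B$ if and only if
$c(t)\models B\sigma$. The base cases are Lemma~\ref{lem:instance} and
(ii), and the quantifier case is (i). Now take $B=\Psi$ and choose $t$
with $c(t)=w$.
\end{proof}

In a rectangular core there is always the \emph{coordinate chart}, whose
map $\kappa$ overwrites the coordinates of $k$ that lie in $U$. It
satisfies (i).

\begin{lemma}\label{lem:classes}
In the model of a definable regular core, every separated or
quantifier-free scheme that is true in $\fA$ holds. If the core is also
rectangular, then so does every pure scheme that is true in $\fA$.
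\end{lemma}
\begin{proof}
Suppose that $\Psi$ is separated. By admissibility, $U$ has at most one
central member. If it has none, let $\kappa$ have the value $k$. If it has
the central member $u$, let $\kappa(d)$ be the element of the
$\rho_u$-class of $k$ on which $\lambda_u$ has the value $d$. This chart
satisfies (i). It satisfies (ii) because $\val_{c(t)}$ agrees with $t$ on
$U$.

Suppose that $\Psi$ is quantifier-free. Replace each $\alpha$ by a trivial
equation in a variable of its own, negated if $\sigma(\alpha)$ is false at
$w$. The result is an object instance of $\Psi$, and its truth under
$\val_w$ gives $w\models\Psi\sigma$.

Finally, if $\Psi$ is pure and the core is rectangular, use the coordinate
chart. Condition (ii) is then vacuous.
\end{proof}

\section{Applications of the Semantics}
\label{sec:applications}

In this section we construct three cores. In the first, the order in which
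two variables are changed leaves a trace. In the second, changing one
variable can alter the value of another. In the third, two variables
always have the same value although their quantifiers differ. Throughout,
$0$, $1$, and, where needed, $2$ denote distinct elements of $D$.

\subsection{The Commutation of Quantifiers}

Let $X=\{x,y,\varphi\}$ and let $m\geq2$. For $a,b\in D$, let
$\varepsilon(a,b)\in\mathbb Z_m$ be $1$ if $a=b=1$ and $0$ otherwise. The
core $K_m$ has the underlying set $D\times D\times\mathbb Z_m$, with
$\lambda_x(a,b,h)=a$ and $\lambda_y(a,b,h)=b$. Its relations are
\begin{align*}
(a,b,h)\;\rho_x\;(a',b',h') &\iff
 b=b'\ \text{ and }\ h-\varepsilon(a,b)=h'-\varepsilon(a',b'),\\
(a,b,h)\;\rho_y\;(a',b',h') &\iff a=a'\ \text{ and }\ h=h'.
\end{align*}
For the moment, $Z_\varphi$ is an arbitrary definable set. This core is
regular. It is definable once the elements of $\mathbb Z_m$ are coded by
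tuples of $0$s and $1$s.

\begin{lemma}\label{lem:flat}
Every flat scheme that is true in $\fA$ holds in the model of $K_m$.
\end{lemma}
\begin{proof}
For every world $w'$ and every $u$, the map $\val$ sends the
$R_u$-successors of $w'$ onto the assignments that agree with $\val_{w'}$
outside $u$. By induction we obtain the following fact.
\begin{quote}
$(*)$ A metaformula without formula metavariables is true at $w'$ if and
only if it is true in $\fA$ under $\val_{w'}$.
\end{quote}

Now take a flat $\Psi$, and take $\sigma$, $U$, and $w=((a,b,h),r)$ as in
Section~\ref{sec:transfer}. For $t\in D^U$, let $\bar t$ extend $t$ by the
values of $\val_w$ outside $U$. Define
\[
c(t)=\Bigl(\bigl(\bar t(x),\ \bar t(y),\
 h-\varepsilon(a,b)+\varepsilon(\bar t(x),b)\bigr),\
 r[t|_{U\setminus X}]\Bigr).
\]
Then $\val_{c(t)}=\bar t$. With $t_0=\val_w|_U$ we have $c(t_0)=w$, so $c$
is a chart at $w$. For each $u\in U$, it maps the line
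$L_u=\{t_0[u\mapsto d]\mid d\in D\}$ onto the $R_u$-class of $w$. For
$u=x$ this is the definition of $\rho_x$. For $u\neq x$ we have
$\bar t(x)=a$ on $L_u$, so the third coordinate remains $h$, as required.

Let $\forall u\,B$ be a subformula of $\Psi$. We claim that for every
subformula $C$ of $\forall u\,B$ and every $t\in L_u$,
\[
t\Vdash C\quad\text{if and only if}\quad c(t)\models C\sigma .
\]
The proof is by induction on $C$. If $C$ has no formula metavariable, the
claim follows from $(*)$. If $C$ is a formula metavariable, it is
Lemma~\ref{lem:instance}. The propositional cases are immediate. In the
remaining case, $C$ begins with a quantifier and contains a formula
metavariable. By flatness this quantifier is $\forall u$. Since $c(L_u)$ is
the $R_u$-class of $c(t)$, the induction hypothesis applies.

The scheme $\Psi$ is a propositional combination of atoms, formula
metavariables, and formulas $\forall u\,B$. For each of these the
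equivalence above holds at $t_0$, which lies on every line $L_u$. Since
$t_0\Vdash\Psi$, we conclude that $w\models\Psi\sigma$.
\end{proof}

\begin{theorem}\label{thm:comm}
Let $\fA$ have at least two elements. Then \ax{ALLcomm} is not provable
from \ax{mp}, \ax{gen}, and the schemes true in $\fA$ that are flat or
separated.
\end{theorem}
\begin{proof}
Use $K_2$ with $Z_\varphi=\{(a,b,h)\mid h=0\}$. The schemes in question
hold by Lemmas~\ref{lem:classes} and~\ref{lem:flat}. Consider a world
whose core component is $(0,0,0)$. A $\rho_x$-step from this point keeps
$h=0$, and $\rho_y$-steps never change $h$. Thus
$\forall x\forall y\,\varphi$ is true. On the other hand,
\[
(0,0,0)\;\rho_y\;(0,1,0)\;\rho_x\;(1,1,1),
\]
so $\forall y\forall x\,\varphi$ is false. Lemma~\ref{lem:sound} completes
the proof.
\end{proof}

Larger values of $m$ distinguish weaker forms of commutation. For
$n\geq1$, let $C_n$ be the valid scheme
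$(\forall x\forall y)^n\varphi\to(\forall y\forall x)^n\varphi$, where the
exponent denotes repetition of the prefix. Thus $C_1$ is \ax{ALLcomm}.

\begin{theorem}\label{thm:chain}
The scheme $C_n$ is not provable from \ax{mp}, \ax{gen}, the valid schemes
that are flat or separated, and the schemes $C_j$ with $j>n$.
\end{theorem}
\begin{proof}
Take $D=\{0,1\}$ and $m=n+1$. Apart from their loops, the relations of
$K_m$ form one cycle of length $4m$, since
\[
(0,0,h)\;\rho_x\;(1,0,h)\;\rho_y\;(1,1,h)\;\rho_x\;(0,1,h-1)\;
\rho_y\;(0,0,h-1).
\]
Number its points by $\mathbb Z_{4m}$ so that the $\rho_x$-classes are
$\{2i,2i+1\}$ and the $\rho_y$-classes are $\{2i-1,2i\}$. From the point
$0$, the prefix $(\forall x\forall y)^j$ reaches the interval
$[-2j+1,2j]$, and the prefix $(\forall y\forall x)^j$ reaches
$[-2j,2j-1]$. From any other point the two prefixes likewise reach
intervals of length $4j$.

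If $j\geq m$, these intervals cover the cycle, so the instances of $C_j$
on the variables $x$ and $y$, in either order, are true. In every other
instance the two variables coincide or their relations commute by
Lemma~\ref{lem:dep}. Hence $C_j$ holds. Now let $Z_\varphi$ omit only the
point $-2n$. As $n<m$, this point is outside $[-2n+1,2n]$ modulo $4m$, so
$C_n$ is false at $0$. The result follows from Lemmas~\ref{lem:sound},
\ref{lem:classes}, and~\ref{lem:flat}.
\end{proof}

\subsection{The Quantification of Equalities}

\begin{theorem}\label{thm:geneq}
Let $\fA$ have at least three elements. Neither \ax{genEq} nor \ax{ax-13}
is provable from \ax{mp}, \ax{gen}, and the schemes true in $\fA$ that
\begin{enumerate}
\item are pure, separated, or quantifier-free, or
\item have at most two variable metavariables and do not contain $\in$.
\end{enumerate}
If $\in^\fA$ is empty, the restriction on $\in$ may be dropped.
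\end{theorem}
\begin{proof}
Let $\pi_0$ be the permutation of $D$ that exchanges $1$ and $2$, and let
$\pi_a$ be the identity for $a\neq0$. Each $\pi_a$ is an involution that
fixes $a$. Take $X=\{x,y,z\}$ and the rectangular core $K=D^3$ with
\[
\lambda_x(a,b,e)=a,\qquad
\lambda_y(a,b,e)=\pi_a(b),\qquad
\lambda_z(a,b,e)=e .
\]
This core is definable and regular, so the schemes of the first kind hold
by Lemma~\ref{lem:classes}.

For a scheme of the second kind, we give a chart satisfying the conditions
of Lemma~\ref{lem:transfer} at a world with core component $(a,b,e)$.
There are three cases.
\begin{enumerate}
\item If $y\notin U$, use the coordinate chart. Then $\val_{c(t)}$ agrees
with $t$ on $U$.
\item If $y\in U$ and $x\notin U$, modify the coordinate chart by writing
$\pi_a(t(y))$ into the second coordinate. The first coordinate remains
$a$, so again $\val_{c(t)}$ agrees with $t$ on $U$. Condition (i) is
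retained because $\pi_a$ is a bijection.
\item If $U=\{x,y\}$, use the coordinate chart. The atoms $x\equiv y$ and
$y\equiv x$ are true at $c(t)$ exactly when $t(x)=\pi_{t(x)}(t(y))$. Since
$\pi_{t(x)}$ fixes $t(x)$, this is equivalent to $t(x)=t(y)$. The atoms
$x\equiv x$ and $y\equiv y$ are always true. Atoms with $\in$ are either
absent or false on both sides.
\end{enumerate}

Finally, consider a world with core component $(2,1,1)$. Here $x$ has the
value $2$, while $y$ and $z$ have the value $1$. Thus $x\equiv y$,
$\forall x\,x\equiv y$, and $\forall x\,x\equiv z$ are false, and
$y\equiv z$ is true. At the $\rho_x$-successor $(0,1,1)$, however, $y$ has
the value $2$ and $z$ has the value $1$. So $\forall x\,y\equiv z$ is
false. Both \ax{genEq} and \ax{ax-13} are therefore false at this world,
and Lemma~\ref{lem:sound} applies.
\end{proof}

\subsection{Quantifiers over Equal Variables}

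\begin{theorem}\label{thm:alleq}
Let $\fA$ have at least two elements and a definable group operation on
its domain. Neither \ax{ALLeq} nor \ax{ax-12} is provable from \ax{mp},
\ax{gen}, and the schemes true in $\fA$ that are pure, separated, or
concrete.
\end{theorem}
\begin{proof}
Write the group operation as $a\cdot b$. Take $X=\{x,y,\varphi\}$ and the
rectangular core $K=D^2$ with
\[
\lambda_x(a,b)=\lambda_y(a,b)=a\cdot b,\qquad
Z_\varphi=K\setminus\{(1,1)\}.
\]
This core is definable and regular, so Lemma~\ref{lem:classes} covers the
pure and the separated schemes.

For a metaformula $A$ without formula metavariables, let $A^\circ$ be the
result of replacing $y$ by $x$ everywhere. We claim that $w\models A$ if
and only if $A^\circ$ is true in $\fA$ under $\val_w$. For atoms this holds
because $x$ and $y$ always have the same value. Along either $R_x$ or
$R_y$, this common value ranges over all of $D$ and the values of the
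fresh variables stay fixed. Thus both $\forall x$ and $\forall y$
correspond to $\forall x$ in $A^\circ$. The other cases of the induction
are immediate.

Now let $\Psi$ be concrete and true in $\fA$, and normalize the
substitution as in Section~\ref{sec:transfer}, so that $\Psi\sigma=\Psi$.
By admissibility, $\{x,y\}$ is not a DV pair of $\Psi$. Hence $\Psi^\circ$
is an object instance of $\Psi$, and the claim shows that $\Psi$ is true
at every world.

At the core element $(1,0)$, the formulas $\forall x\,x\equiv y$ and
$\forall x\,\varphi$ are true and $\forall y\,\varphi$ is false. This
refutes \ax{ALLeq}. At $(0,1)$, the formulas $x\equiv y$ and
$\forall y\,\varphi$ are true and $\forall x(x\equiv y\to\varphi)$ is
false. This refutes \ax{ax-12}. Lemma~\ref{lem:sound} again completes the
proof.
\end{proof}

\subsection{Some Consequences}

\begin{corollary}\label{cor:central}
The schemes \ax{ALLcomm}, \ax{genEq}, and \ax{ALLeq} are independent in
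$\TMM$. The schemes \ax{ax-11}, \ax{ax-12}, and \ax{ax-13} are independent
in $\MM$.
\end{corollary}
\begin{proof}
Let $\fA$ have three elements and let $\in^\fA$ be empty. Since $\fA$ is
finite, it has a definable group operation. We inspect
Figure~\ref{fig:axioms}. Every axiom other than \ax{ALLcomm} is flat. Every
axiom other than \ax{genEq} and \ax{ax-13} is quantifier-free, or has at
most two variable metavariables and does not contain $\in$. Every axiom
other than \ax{ALLeq} and \ax{ax-12} is pure or concrete, except for
\ax{subst}, which is separated. Now apply Theorems~\ref{thm:comm},
\ref{thm:geneq}, and~\ref{thm:alleq}, respectively.
\end{proof}

Since \ax{ALLcomm}, \ax{genEq}, and \ax{ALLeq} are valid, the three
theorems applied to the same structure also give a statement that does not
depend on a choice of axioms.

\begin{corollary}\label{cor:shape}
Let $S$ be a set of valid schemes from which, with \ax{mp} and \ax{gen},
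every valid scheme is provable. Then among the members of $S$ that are not
separated there is
\begin{enumerate}
\item one that is not flat,
\item one that contains a quantifier, an atom, and at least three variable
metavariables, and
\item one that contains both an atom and a formula metavariable.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:zfc}
Let $\fA$ be a model of ZF, and let $T$ be the set of all separated schemes
that are true in $\fA$. Then \ax{ax-11}, \ax{ax-12}, and \ax{ax-13} are
independent in $\MM\cup T$.
\end{corollary}
\begin{proof}
The structure $\fA$ is infinite, and symmetric difference is a definable
group operation on it. Each of the three theorems allows all of $T$, so
the proof of Corollary~\ref{cor:central} applies.
\end{proof}

The set $T$ contains the versions of these three axioms in which the
variables are required to be distinct. If $\fA$ is a model of ZFC, then
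$T$ also contains the axioms of ZFC written with distinct variables,
including the replacement scheme. The statement about distinct variables
alone needs no consistency assumption, since it follows in the same way
from the three-element structure.

\section{The Independence of the Remaining Schemes}
\label{sec:remaining}

The other cases require only small changes to the ordinary semantics. We
first list conditions that validate individual axioms. We then alter in
turn the quantifier on $x$, the atomic formulas, and the connectives.

\subsection{Conditions that Validate the Axioms}

Consider the following conditions on a model. The first four concern all
variable metavariables, and the last two concern distinct $u$ and $v$.
\begin{itemize}
\item[(R)] $R_u$ is reflexive.
\item[(E)] If $w\,R_u\,w'$ and $w\,R_u\,w''$, then $w'\,R_u\,w''$.
\item[(C)] $R_u$ and $R_v$ commute.
\item[(F)] $u\equiv u$ is true everywhere, and the truth of $v\equiv v'$ is
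constant along $R_u$ when $u\notin\{v,v'\}$.
\item[(D)] Every world has an $R_u$-successor at which $u\equiv v$ is true
and one at which it is false.
\item[(U)] If $w\,R_u\,w'$ and $u\equiv v$ is true at both, then $w=w'$.
\end{itemize}

\begin{lemma}\label{lem:check}
For any $X$, the propositional axioms and \ax{ALLdistr} hold in every
model. In addition:
\begin{enumerate}
\item \textup{(R)}, \textup{(E)}, and \textup{(C)} give \ax{spec},
\ax{modal5}, and \ax{ALLcomm}, respectively.
\item \textup{(D)} gives \ax{denot} and \ax{ALLeq}, and with \textup{(F)} it
gives \ax{ax-6}.
\item \textup{(U)} gives \ax{subst}, even if it is assumed only when $w$ is
an $R_u$-successor of some world. Together, \textup{(U)} and \textup{(R)}
give \ax{ax-12}.
\item \textup{(F)} gives \ax{genEq}. If \ax{EQsymm} holds, it also gives
\ax{ax-13}.
\end{enumerate}
\end{lemma}
\begin{proof}
The opening claim and the first item are standard facts of modal logic.
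For the others, let $u,v,v'$, and $A$ be the images of $x,y,z$, and
$\varphi$.

The scheme \ax{denot} is immediate from (D). An instance of \ax{ALLeq} is
a tautology if $u=v$ and has a false antecedent otherwise. For \ax{ax-6},
the case $u\neq v$ is (D). The case $u=v$ follows from (F), because (D)
provides a successor.

If $u\neq v$ and both $u\equiv v$ and $A$ are true at $w$, then (U) gives
$w\models\forall u(u\equiv v\to A)$. The outer quantifier of \ax{subst}
asks for this only at successors. For \ax{ax-12} with $u\neq v$, obtain
$A$ from $\forall v\,A$ by (R) and argue in the same way. The case $u=v$
of \ax{ax-12} holds in every model.

If $u\notin\{v,v'\}$, then (F) gives $v\equiv v'\to\forall u\,v\equiv v'$.
Otherwise one of the first two antecedents of \ax{genEq} is false. For
\ax{ax-13}, the first antecedent is false if $u=v$, and the two antecedents
contradict each other by symmetry if $u=v'$.
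\end{proof}

From now on, ``independent'' means independent in each of the two systems
to which the scheme belongs.

\subsection{Changing One Quantifier}

In this subsection $D=\{0,1\}$, the relation $\in^\fA$ is empty, and $x$ is
the only central variable metavariable. The model of any such core
satisfies (C) and (F). The scheme \ax{vacGen} holds in it by
Lemma~\ref{lem:dep}, and \ax{EQrefl}, \ax{EQsymm}, \ax{EQtrans},
\ax{ax-7}, \ax{ax-8}, and \ax{ax-9} hold because atoms are evaluated in
$\fA$. Conditions (R), (E), (D), and (U) need to be checked only for
$u=x$.

\begin{lemma}\label{lem:one}
The schemes \ax{spec}, \ax{modal5}, \ax{subst}, and \ax{gen} are
independent.
\end{lemma}
\begin{proof}
Take $X=\{x,\varphi\}$, which satisfies the assumptions of
Lemma~\ref{lem:sound} in all four cases. Let $\lambda_x(k)=k\bmod2$ in the
following cores.
\begin{center}
\begin{tabular}{lllll}
scheme & $K$ & $k\,\rho_x\,k'$ & $Z_\varphi$ & conditions satisfied\\
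\hline
\ax{spec} & $\{0,1,2\}$ & $k'\neq2$ & $\{0,1\}$ &
 (E), (D), (U) at successors\\
\ax{modal5} & $\mathbb Z_4$ & $k'\in\{k,k+1\}$ & $\{1,2,3\}$ &
 (R), (D), (U)\\
\ax{subst} & $\{0,1,2\}$ & always & $\{0\}$ & (R), (E), (D)\\
\ax{gen} & $\{0,1\}$ & always & $\{0\}$ & (R), (E), (D), (U)
\end{tabular}
\end{center}
In each row, Lemma~\ref{lem:check} validates all the other axioms of the
relevant systems.

In the first row, \ax{spec} is false at $k=2$. In the second,
$\forall x\,\varphi$ is false at $0$ and true at its successor $1$, so
\ax{modal5} is false at $0$. In the third, let $y$ have the value $0$. Then
$x\equiv y$ is true at both $k=0$ and $k=2$, but $\varphi$ is true only at
the former, so \ax{subst} is false. In the last row, every line of a proof
from the hypothesis $\varphi$ that does not use \ax{gen} is true at the
worlds with $k=0$, whereas $\forall x\,\varphi$ is false there.
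\end{proof}

\begin{lemma}\label{lem:distr}
The scheme \ax{ALLdistr} is independent.
\end{lemma}
\begin{proof}
Take $X=\{x,\varphi,\psi\}$ and $K=\{0,1\}^2$. Let $\lambda_x(a,h)=a$, let
$\rho_x$ relate the pairs with the same $h$, and let $\varphi$ and $\psi$
be true exactly when $h=1$. All six conditions hold. Call a metaformula
\emph{blocked} if it has the form $\forall u_1\cdots\forall u_n\,\psi$ with
$n\geq0$. We change the definition of truth in one place: if $A$ is
blocked, then $\forall x\,A$ is false everywhere. The scheme \ax{ALLdistr}
is now false wherever $h=1$.

A blocked formula is false wherever $h=0$. Hence \ax{gen}, like \ax{mp},
still preserves truth at all worlds. It remains to check the admissible
instances of the other axioms.

The change has no bearing on the quantifier-free axioms, or on
\ax{denot}, \ax{subst}, \ax{genEq}, \ax{ax-6}, and \ax{ax-13}, since no
quantifier displayed in them can have a blocked scope. In \ax{spec} and
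\ax{ax-12} it can only make an antecedent false. In \ax{modal5}, the truth
of $\forall u\,A$ is still constant along $R_u$, and $\neg\forall u\,A$ is
not blocked. An instance of \ax{ALLeq} is still a tautology or has a false
antecedent.

In an instance $\forall u\forall v\,A\to\forall v\forall u\,A$ of
\ax{ALLcomm}, the four displayed quantifiers have their ordinary meaning
unless $A$ is blocked and $x\in\{u,v\}$. In that case the antecedent is
false. Finally, the proof of Lemma~\ref{lem:dep} is unaffected, and
$x\apart A$ implies that $A$ is not blocked. So \ax{vacGen} holds. By the
first part of Lemma~\ref{lem:sound}, every line of a proof of
\ax{ALLdistr} from the other schemes would be true everywhere, which is
impossible.
\end{proof}

\subsection{Changing the Atomic Formulas}

\begin{lemma}\label{lem:atoms}
The schemes \ax{vacGen}, \ax{EQrefl}, \ax{EQsymm}, \ax{EQtrans},
\ax{denot}, \ax{ax-6}, \ax{ax-7}, \ax{ax-8}, and \ax{ax-9} are independent.
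\end{lemma}
\begin{proof}
Take $X=\emptyset$. Start with the model whose worlds are the assignments
$s:V\to\{0,1\}$, in which $R_u$ varies $s(u)$, the atom $u\equiv v$ means
$s(u)=s(v)$, and all other atoms and all formula metavariables are false.
It satisfies all six conditions. We make one change for each case.
Conditions (R), (E), and (C) are never affected. Except in the first case,
the truth of $A$ depends only on the coordinates that occur in $A$, so
\ax{vacGen} holds.
\begin{enumerate}
\item For \ax{vacGen}, let $\varphi$ mean $s(x)=0$. All six conditions
remain true.

\item For \ax{ax-8}, let $u\in v$ be true exactly when $u$ is the
metavariable $x$. Then \ax{ax-8} fails where $s(x)=s(y)$, and \ax{ax-9}
holds. For \ax{ax-9}, exchange the roles of $u$ and $v$.

\item For \ax{EQtrans} and \ax{ax-7}, let both $y\equiv z$ and $z\equiv y$
mean $s(y)\neq s(z)$. Symmetry and all six conditions remain true. The
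scheme \ax{EQtrans} fails where $(s(x),s(y),s(z))=(0,0,1)$, and \ax{ax-7}
fails where this triple is $(0,0,0)$.

\item For \ax{EQsymm}, let $s(y)$ range over $\{0,1,2\}$, and let
$u\equiv v$ mean that $s(u)=s(v)$ or $(s(u),s(v))=(0,2)$. This relation is
reflexive and transitive but not symmetric. For distinct $u$ and $v$ and a
fixed $s(v)$, exactly one of the possible values of $s(u)$ makes
$u\equiv v$ true. Thus (D), (U), and (F) remain true.

\item For \ax{denot} and \ax{ax-6}, let $u\equiv v$ be true exactly when
$u$ and $v$ are the same metavariable. Both schemes are then false. The
relation is an equivalence, and (F) and (U) hold. An instance of
\ax{ALLeq} is a tautology or has a false antecedent.

\item For \ax{EQrefl}, let every equation be false. Each of the other
axioms of $\TMM$ that mentions $\equiv$ is then true because it has a
false antecedent, in the case of \ax{subst} under the outer quantifier.
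\end{enumerate}
In each case, Lemmas~\ref{lem:sound} and~\ref{lem:check} give the result.
\end{proof}

\subsection{Changing the Connectives}

\begin{lemma}\label{lem:prop}
The rule \ax{mp} and the propositional axioms are independent.
\end{lemma}
\begin{proof}
The conclusion $\psi$ of \ax{mp} is not one of its hypotheses, and it is not
a substitution instance of the conclusion of any other scheme. So \ax{mp}
is independent.

For the axioms we use logical matrices. Read every quantifier as the
identity, and give every atom a fixed designated value $e$. Then \ax{gen}
preserves designated values, and each non-propositional axiom takes one of
the forms
\begin{gather*}
a\to a,\qquad e,\qquad e\to(a\to a),\qquad e\to(a\to(e\to a)),\\
\neg\neg e,\qquad e\to\neg\neg e,\qquad \neg e\to(e\to e),\qquad
\neg e\to(\neg e\to(e\to e)).
\end{gather*}
In each matrix below, \ax{mp} preserves designated values, $a\to a$ is
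designated, and $\neg\neg e=(e\to e)=(\neg e\to e)=e$. In the first four we
also have $(e\to a)=a$, and the fifth validates all classical implicational
tautologies. Hence all the displayed forms are designated. Unless stated
otherwise, $e=1$ and this is the only designated value.
\begin{enumerate}
\item For \ax{minimp} and \ax{ax-2}, take the ortholattice consisting of
$0$, $1$, and four pairwise incomparable elements $p,\neg p,q,\neg q$, with
$a\to b=\neg a\lor b$. The axioms \ax{ax-1}, \ax{ax-3}, \ax{contrap}, and
\ax{notelim} hold because $a\lor\neg a=1$ and $\neg\neg a=a$. The axiom
\ax{peirce} holds because $(a\to b)\to a=(a\land\neg b)\lor a=a$. The
axiom \ax{ax-2} has the value $\neg p$ at $(\varphi,\psi,\chi)=(p,q,0)$,
and so does \ax{minimp} at
$(\varphi,\psi,\chi,\theta,\tau)=(1,p,q,1,0)$.

\item For \ax{peirce}, take the three-element Heyting chain. The other
propositional axioms of $\TMM$ are intuitionistically valid, and
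\ax{peirce} fails when $\varphi$ is the middle element and $\psi=0$.

\item For \ax{notelim} and \ax{ax-3}, take two-valued implication and let
$\neg a=1$ always. These two axioms fail, and the other propositional
axioms hold.

\item For \ax{ax-1}, take Soboci\'nski's matrix \cite{sobocinski52}. Its
values are $-1,0,1$, of which $0$ and $1$ are designated, and we put $e=0$.
Here $\neg a=-a$, and $a\to b$ is $\max(-a,b)$ if $a\leq b$ and
$\min(-a,b)$ otherwise. An implication is designated exactly when
$a\leq b$. The axiom \ax{ax-3} holds because
$(\neg a\to\neg b)=(b\to a)$. For \ax{ax-2} we need
$a\to(b\to d)\leq(a\to b)\to(a\to d)$. The two sides are equal if
$a\neq1$. If $a=1$, the left side is $-1$ unless $b=-1$ or $d=1$, and then
the right side is $1$. The axiom \ax{ax-1} fails because
$0\to(1\to0)=-1$.

\item For \ax{contrap}, take the values $0,1,2$. Let $a\to b$ be $0$ if
$a=1$ and $b\neq1$, and let it be $1$ otherwise. Let $\neg0=1$ and
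$\neg1=\neg2=0$. Identifying $2$ with $0$ shows that the implicational
tautologies hold. The axiom \ax{notelim} holds because $\neg a=1$ only if
$a=0$. The axiom \ax{contrap} fails at $(\varphi,\psi)=(2,1)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Final Result}

\begin{theorem}\label{thm:main}
Every scheme of $\TMM$ is independent in $\TMM$, and every scheme of $\MM$
is independent in $\MM$.
\end{theorem}
\begin{proof}
Each scheme in Figure~\ref{fig:axioms} is covered by
Corollary~\ref{cor:central} or by one of Lemmas~\ref{lem:one},
\ref{lem:distr}, \ref{lem:atoms}, and~\ref{lem:prop}.
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{Independence in substitution-free calculi.}
Tarski \cite{tarski65} gave a complete axiomatization of first-order logic
that avoids free variables and proper substitution. Kalish and Montague
\cite{km65} and Monk \cite{monk65} proved independence results for such
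calculi at the level of formulas. Arguments at that level cannot settle
the cases of Section~\ref{sec:applications}, because all the object
instances of those schemes are derivable from the other axioms.

The closest work is that of Jubin \cite{jubin22}, from which we take
$\TMM$ and the formulation of the problem. He proves independence results
for the schemes of $\TMM$ treated in Section~\ref{sec:remaining}, with
restrictions in some cases, notably for the equality axioms. He also
introduces notions of \emph{supertruth} that can distinguish a scheme from
its object instances. With these he shows that \ax{ALLcomm} is independent
once \ax{spec} and \ax{ALLeq} are removed from $\TMM$, and that
\ax{ALLeq} is independent once \ax{spec} is removed. He leaves
\ax{genEq} open. Our theorems remove both restrictions, settle
\ax{genEq}, and allow infinite families of further axioms in each case.

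\paragraph{Models of scheme calculi.}
Carneiro \cite{carneiro16} defines models for arbitrary Metamath systems
by means of a freshness relation, proves soundness and completeness, and
applies these models to independence. Lemma~\ref{lem:sound} is a simple
form of his soundness principle. What we add are the particular models and
the transfer argument that validates whole classes of schemes in them.

\paragraph{Quantifiers as modalities.}
Interpreting quantifiers by relations on abstract assignments is familiar
from the theory of cylindric algebras \cite{hmt}, where modified set
algebras are a standard source of counterexamples. It is also well known
that commutation can fail when only some assignments are available
\cite{abn98}. The additional requirement here is to retain the
substitution axioms and an unlimited supply of fresh variables. Our first
core meets it by keeping every assignment and placing several worlds over
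each one.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have shown that neither $\TMM$ nor the logical basis of
\texttt{set.mm} has a redundant member. In the central cases the reason is
that fresh variables can examine each of the original variables separately
without detecting how they interact with one another.

Several questions remain. We have not characterized the schemes that are
provable without \ax{ax-11}, or without \ax{ax-13}, by a concrete class of
cores. Corollary~\ref{cor:shape} fixes the rules of inference, and it
would be useful to know what survives when other sound rules are allowed.
Finally, Corollary~\ref{cor:zfc} concerns the language with $\equiv$ and
$\in$. We have not treated the additional class notation of
\texttt{set.mm}.

\begin{thebibliography}{HMT85}

\bibitem[ABN98]{abn98}
H.~Andr\'eka, J.~van Benthem, and I.~N\'emeti.
Modal languages and bounded fragments of predicate logic.
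\emph{Journal of Philosophical Logic}, 27:217--274, 1998.

\bibitem[Car16]{carneiro16}
M.~Carneiro. Models for Metamath. arXiv:1601.07699, 2016.

\bibitem[HMT85]{hmt}
L.~Henkin, J.~D. Monk, and A.~Tarski.
\emph{Cylindric Algebras, Parts I and II}. North-Holland, 1971 and 1985.

\bibitem[Jub22]{jubin22}
B.~Jubin.
Independence questions in a finite axiom-schematization of first-order
logic. arXiv:2202.10383, 2022.

\bibitem[KM65]{km65}
D.~Kalish and R.~Montague.
On Tarski's formalization of predicate logic with identity.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung},
7:81--101, 1965.

\bibitem[Meg95]{megill95}
N.~D. Megill.
A finitely axiomatized formalization of predicate calculus with equality.
\emph{Notre Dame Journal of Formal Logic}, 36(3):435--453, 1995.

\bibitem[Mon65]{monk65}
J.~D. Monk. Substitutionless predicate logic with identity.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung},
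7:102--121, 1965.

\bibitem[MW19]{metamath19}
N.~D. Megill and D.~A. Wheeler.
\emph{Metamath: A Computer Language for Mathematical Proofs}.
Lulu Press, 2019.

\bibitem[Sob52]{sobocinski52}
B.~Soboci\'nski.
Axiomatization of a partial system of three-value calculus of
propositions. \emph{Journal of Computing Systems}, 1:23--55, 1952.

\bibitem[Tar65]{tarski65}
A.~Tarski. A simplified formalization of predicate logic with identity.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung},
7:61--79, 1965.

\end{thebibliography}

\end{document}
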